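\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{School Choice with Affirmative Action That Never Backfires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Under deferred acceptance, stronger affirmative action can hurt the students it is meant to help. The standard remedies ensure only that, if some minority student loses, another gains. This paper shows that every minority student can be protected against every strengthening of the policy, whether it uses priority adjustments or reserves. The protection can be provided without waste, without justified envy within either group, without violating any minority student's priority, and without changing the outcome where deferred acceptance does not backfire. When priorities come from a single examination, the mechanism can also be made group strategy-proof for minority students, and with a uniform bonus it runs in polynomial time. For general priorities, we determine exactly which of these stability, incentive and computational properties can be combined. The price is that a majority student's priority must sometimes yield to a protected minority student, and we show that this is unavoidable.

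\newpage

\section{Introduction}

This paper asks whether a school choice system can promise each intended beneficiary of affirmative action that a stronger policy will not hurt her. The deferred acceptance (DA) mechanism cannot. When a bonus or a reserved seat brings one minority student into a school, the majority student she displaces applies elsewhere, and may there displace another minority student. Kojima (2012) shows that, under any stable mechanism, this can leave some minority students worse off and none better off. Hafalir et al. (2013) and Do\u{g}an (2016) find the same problem with minority reserves.

Later work has aimed at excluding this extreme case. A mechanism is \emph{minimally responsive} if the outcome of a stronger policy is never Pareto dominated, for minority students, by that of a weaker one. Do\u{g}an (2016) constructs such a mechanism for reserves, and Jiao and Shen (2021) do so for priority adjustments. Kitahara and Okumura (2026) construct one that is also \emph{weakly stable}: it respects every priority comparison on which the original and adjusted orders agree.\footnote{Jiao et al. (2022) and Dur and Xie (2023) instead restrict priorities so that DA itself is responsive. Chaudhury and P\'{a}pai (2024) compare immediate and deferred acceptance.} However, minimal responsiveness holds as soon as one minority student gains, however many lose. We study \emph{full responsiveness}, which requires that none loses.

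Our main idea is to change which claim gives way. The mechanisms above set aside a minority student's claim when it does her no good. We honor her claim, and stop the displaced majority student from passing the loss on to another minority student. This is possible because the policy does not change how minority students rank among themselves. As a result, the best seats that they obtain under many different policies can all be given to them at once.

Full responsiveness alone is easy to obtain, by ignoring the policy or by giving minority students absolute priority. To exclude the former, we call a fully responsive mechanism \emph{safe} if it gives each minority student at least her DA assignment under the current policy. To exclude the latter, we call a mechanism \emph{conservative} if it agrees with DA wherever DA does not backfire. Our contributions are threefold.

First, safe and conservative mechanisms exist for arbitrary priorities and arbitrary menus of policies. The \emph{envelope mechanism} is strategy-proof for minority students, and gives each of them the least that any safe mechanism must give (Theorem 1). The \emph{ratchet mechanism} is \emph{minority stable}: it is non-wasteful, has no justified envy within either group, and enforces the policy in full. It overrides a majority student's priority only to protect a seat that safety obliges it to protect (Theorem 2).

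Second, when priorities come from a single examination, one mechanism is safe, conservative, minority stable and group strategy-proof for minority students (Theorem 3). This covers uniform bonuses, school-specific priority adjustments and school-specific reserves.

Third, we settle what can be achieved in general. A safe mechanism can be minority stable, group strategy-proof for minority students and computable in polynomial time, while admitting at most one additional minority student per reserved seat (Theorem 4). A safe and conservative mechanism cannot be both non-wasteful and strategy-proof for minority students. Nor can it be weakly stable, strategy-proof for majority students, or, unless $\mathrm{P}=\mathrm{NP}$, computable in polynomial time for school-specific policies (Theorem 5). Together these results give a complete classification (Corollary 1).

We apply the results to priority-based and to reserve-based affirmative action. In the first application, the envelope mechanism gives every minority student her best assignment among all weakly stable matchings, so each of them weakly prefers it to the mechanism of Kitahara and Okumura (2026).

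Several of our tools are borrowed. Lemma 1 is the comparative statics argument for DA found in Chambers and Yenmez (2017). Lemma 2 is the lattice argument for envy-free matchings (Wu and Roth 2018; Kamada and Kojima 2024), which we apply across policies. Protecting a seat by raising its holder's priority is familiar from Guillen and Kesten (2012), Pereyra (2013) and Feigenbaum et al. (2020). The additional seats in Theorem 4 resemble the supernumerary seats of Baswana et al. (2019), although our final matching respects the true capacities. Hafalir et al. (2013) show that suitably chosen reserves benefit all minority students relative to no reserves. P\'{a}pai (2023) reports work in progress on stronger responsiveness axioms.\footnote{We have not been able to consult the details of that work. As we recall it, it includes a variant of DA that guarantees minority students their assignments without affirmative action. We make no claim to that idea.}

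\section{Model}

\subsection{Basic Setting}

A finite set $I$ of students is divided into a minority $I^{m}$ and a majority $I^{M}$. Each school $s$ in a finite set $S$ has $q_{s}\geq 1$ seats. Student $i$ has a strict preference $P_{i}$ over $S\cup \{\emptyset \}$, with weak part $R_{i}$, where $\emptyset$ is the outside option. Her \textbf{list} consists of the schools she prefers to $\emptyset$, in order of preference.

A \textbf{matching} $\mu$ gives each student $i$ an element $\mu (i)$ of $S\cup \{\emptyset \}$, so that the set $\mu (s)$ of students at $s$ has at most $q_{s}$ members. It is \textbf{individually rational} if nobody prefers $\emptyset$ to her assignment. It is \textbf{non-wasteful} if nobody prefers a school with an empty seat to her assignment. We write $D_{s}(\mu )=\{i\in I\mid sR_{i}\mu (i)\}$.

Each school $s$ strictly ranks the students within each group, and these rankings do not depend on the policy. We write $i\succ _{s}j$ if $i$ and $j$ are in the same group and $i$ is ranked higher. A matching $\mu$ is \textbf{fair within groups} if there are no $i,j,s$ with $\mu (j)=sP_{i}\mu (i)$ and $i\succ _{s}j$.

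An \textbf{admission rule} $C_{s}$ chooses a subset $C_{s}(X)$ from every $X\subseteq I$, and satisfies the following conditions.

\begin{description}
\item[(C1)] $|C_{s}(X)|=\min \{|X|,q_{s}\}$.
\item[(C2)] (Substitutability) If $i\in C_{s}(X)$ and $i\in Y\subseteq X$, then $i\in C_{s}(Y)$.
\item[(C3)] If $i\in X$, $j\in C_{s}(X)$ and $i\succ _{s}j$, then $i\in C_{s}(X)$.
\end{description}

By (C1) and (C3), $C_{s}(X)$ is determined by the number of minority students in it. By (C1) and (C2),
\begin{equation}
C_{s}(X)\subseteq Y\subseteq X\ \text{ implies }\ C_{s}(Y)=C_{s}(X).  \label{con}
\end{equation}

Student $i$ has a \textbf{claim} to $s$ at $\mu$ if $sP_{i}\mu (i)$ and $i\in C_{s}(\mu (s)\cup \{i\})$. When $C_{s}$ chooses by a priority order, this means that $s$ has an empty seat or that $i$ has justified envy there. An individually rational matching is \textbf{stable} if nobody has a claim. By (C1), (C2) and (\ref{con}), this is equivalent to $\mu (s)=C_{s}(D_{s}(\mu ))$ for all $s$.

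In each step of DA, every student who is not currently held applies to the next school on her list, if there is one. Every school holds its choice from the new applicants and those it already holds, and rejects the rest. We use the following known facts. A choice function is \textbf{size monotone} if $Y\subseteq X$ implies $|C_{s}(Y)|\leq |C_{s}(X)|$.

\begin{remark}
(Gale and Shapley 1962; Hatfield and Milgrom 2005; Hatfield and Kojima 2009; Ayg\"{u}n and S\"{o}nmez 2013) Suppose that all choice functions are substitutable and size monotone. Then, at each step of DA, every school holds its choice from all students who have applied to it so far. The outcome is stable, and every student weakly prefers it to every stable matching. No set of students can misreport so that all of them become strictly better off.
\end{remark}

\begin{lemma}
Consider two problems $(P,C)$ and $(P^{\prime },C^{\prime })$ as in Remark 1. Suppose that each student's list in $P^{\prime }$ is an initial segment of her list in $P$, and that $C_{s}(X)\subseteq C_{s}^{\prime }(X)$ for all $s$ and $X$. Then every rejection in the run of DA for $(P^{\prime },C^{\prime })$ also occurs in the run for $(P,C)$. In particular, a student whose two lists coincide is weakly better off under $(P^{\prime },C^{\prime })$.
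\end{lemma}

\textbf{Proof.} We use induction on the steps of the run for $(P^{\prime },C^{\prime })$. If all rejections before a given step occur in the other run, then so do all applications up to that step. Suppose that $s$ rejects $i$ at that step, and let $X$ be its applicants so far. Then $i\notin C_{s}^{\prime }(X)$, and hence $i\notin C_{s}(X)$. The final set of applicants to $s$ in the other run contains $X$, so $i$ is rejected there by substitutability. \textbf{Q.E.D.}

\subsection{Policies and Full Responsiveness}

A \textbf{menu} is a finite partially ordered set $\mathcal{A}$ of \textbf{policies}. Its least element $O$ is the original policy, and $B\leq A$ means that $A$ is at least as strong as $B$. Each policy $A$ specifies an admission rule $C_{s}^{A}$ for every school. Writing $k_{s}^{A}(X)=|C_{s}^{A}(X)\cap I^{m}|$, we assume
\begin{equation}
B\leq A\ \text{ implies }\ k_{s}^{B}(X)\leq k_{s}^{A}(X)\text{ for all }s\text{ and }X.  \label{loc}
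\end{equation}
Thus a stronger policy hurts no minority applicant at a single school with a fixed pool of applicants. Section 4 verifies that priority adjustments and reserves fit this model.

A \textbf{mechanism} $\phi$ selects a matching $\phi (P,A)$ for every preference profile $P$ and every $A\in \mathcal{A}$, and $\phi _{i}(P,A)$ is the assignment of $i$. The outcome of DA is $DA(P,A)$.

\begin{definition}
A mechanism $\phi$ is \textbf{fully responsive} if $\phi _{i}(P,A)\,R_{i}\,\phi _{i}(P,B)$ for all $P$, all $B\leq A$ and all $i\in I^{m}$. It is \textbf{safe} if, in addition, it is individually rational and $\phi _{i}(P,A)\,R_{i}\,DA_{i}(P,A)$ for all $P$, all $A$ and all $i\in I^{m}$.
\end{definition}

\begin{definition}
DA \textbf{does not backfire up to} $A$ at $P$ if $DA_{i}(P,B)\,R_{i}\,DA_{i}(P,B^{\prime })$ for all $B^{\prime }\leq B\leq A$ and all $i\in I^{m}$. A mechanism $\phi$ is \textbf{conservative} if $\phi (P,A)=DA(P,A)$ whenever this is the case.
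\end{definition}

In particular, a conservative mechanism agrees with DA under the original policy.

\begin{definition}
A matching is \textbf{minority stable} under $A$ if it is individually rational, non-wasteful and fair within groups, and no minority student has a claim under $C^{A}$. A mechanism $\phi$ is minority stable if every $\phi (P,A)$ is minority stable under $A$.
\end{definition}

The only claims that minority stability tolerates are those of majority students to seats held by minority students.

A mechanism is \textbf{strategy-proof for the minority} if no minority student ever gains by misreporting. It is \textbf{group strategy-proof for the minority} if no set of minority students can misreport so that all of them strictly gain.

\subsubsection*{Example 1}

Let $I^{m}=\{i_{1},i_{2},i_{3},i_{4}\}$ and $I^{M}=\{j\}$. There are four schools with one seat each. The lists and the original priority orders are as follows, where omitted students have the lowest priority.
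\begin{equation*}
\begin{array}{lll}
i_{1}:s_{1},s_{3},s_{4} & \qquad & s_{1}:i_{4},i_{3},j,i_{1} \\
i_{2}:s_{2},s_{3} & & s_{2}:j,i_{2} \\
i_{3}:s_{3} & & s_{3}:i_{2},i_{1},i_{3} \\
i_{4}:s_{4},s_{1} & & s_{4}:i_{1},i_{4} \\
\,j\,:s_{1},s_{2} & &
\end{array}
\end{equation*}
Policy $A$ reserves the seat of $s_{1}$; that is, it moves $j$ below all minority students there. The outcomes of DA are
\begin{equation*}
\begin{array}{l|ccccc}
& i_{1} & i_{2} & i_{3} & i_{4} & j \\ \hline
DA(P,O) & s_{3} & s_{2} & \emptyset & s_{4} & s_{1} \\
DA(P,A) & s_{1} & s_{3} & \emptyset & s_{4} & s_{2}
\end{array}
\end{equation*}
The policy helps $i_{1}$ and hurts $i_{2}$. Moreover, $DA(P,A)$ is Pareto efficient, and $DA(P,O)$ gives $i_{2}$ her first choice. Hence $i_{2}$ is hurt under every mechanism that weakly Pareto dominates DA. This includes the mechanisms of Jiao and Shen (2021) and Kitahara and Okumura (2026), which are based on the efficiency adjustments of Kesten (2010).

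\subsection{Deferred Acceptance with Guarantees}

Fix $P$. A \textbf{guarantee} is an individually rational matching $\nu$ of the minority students alone that is fair within that group. For example, the restriction of $DA(P,A)$ to $I^{m}$ is a guarantee, whatever $A$ is. The \textbf{join} of a family of guarantees gives each minority student her best assignment in the family.

\begin{lemma}
The join of a nonempty family of guarantees is a guarantee. In particular, it respects all capacities.
\end{lemma}

\textbf{Proof.} Let $\nu$ be the join, and fix $s$ with $\nu (s)\neq \emptyset$. Let $i^{\prime }$ be the lowest-ranked student in $\nu (s)$, and choose $\nu ^{\prime }$ in the family with $\nu ^{\prime }(i^{\prime })=s$. Take any $i\succ _{s}i^{\prime }$ with $sR_{i}\nu (i)$. Then $sR_{i}\nu ^{\prime }(i)$, so the fairness of $\nu ^{\prime }$ gives $\nu ^{\prime }(i)=s$. Hence $\nu (i)R_{i}s$, and so $\nu (i)=s$. This shows both that $\nu$ is fair at $s$ and that $\nu (s)\subseteq \nu ^{\prime }(s)$. \textbf{Q.E.D.}\medskip

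Given a guarantee $\nu$ and a policy $A$, we define a matching $G(P,A,\nu )$. First, \textbf{cut} the list of each minority student $i$ at $\nu (i)$ by deleting the schools that she ranks below $\nu (i)$. Then run DA with the following rule $\tilde{C}_{s}$. From a set $X$ of applicants, school $s$ chooses the best
\begin{equation*}
\max \{k_{s}^{A}(X),\ |X\cap \nu (s)|\}
\end{equation*}
minority students, and fills its remaining seats with the best majority students.

We call $\nu$ \textbf{closed} under $A$ if, when DA is run on the cut lists with the unmodified rules $C^{A}$, every minority student $i$ is rejected by every school that she prefers to $\nu (i)$.

\begin{lemma}
Let $\mu =G(P,A,\nu )$.

\begin{description}
\item[(i)] $\mu$ is minority stable under $A$, and $\mu (i)R_{i}\nu (i)$ for all $i\in I^{m}$.

\item[(ii)] If a majority student has a claim to $s$ at $\mu$ under $C^{A}$, then $\mu (s)\cap I^{m}\subseteq \nu (s)$.

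\item[(iii)] Every student weakly prefers $\mu$ to any matching with properties (i) and (ii).

\item[(iv)] If $\nu$ is closed under $A$, then $\mu$ agrees with $\nu$ on $I^{m}$.

\item[(v)] If $\nu$ is the restriction of $DA(P,A)$ to $I^{m}$, then $\mu =DA(P,A)$.
\end{description}
\end{lemma}

Appendix A.1 contains the proof.

\section{Fully Responsive Mechanisms}

\subsection{Arbitrary Priorities}

Given $(P,A)$, let $\nu ^{\ast }$ be the join of the restrictions of $DA(P,B)$ to $I^{m}$ over all $B\leq A$. A minority student $i$ is \textbf{rescued} if $\nu ^{\ast }(i)\neq DA_{i}(P,A)$.

The \textbf{envelope mechanism} $\phi ^{E}$ assigns the minority students according to $\nu ^{\ast }$. It then runs DA among the majority students with capacities $q_{s}-|\nu ^{\ast }(s)|$. In this second run, a student is eligible for $s$ only if she is ranked above every majority student whom $s$ rejected in the run for $(P,A)$.

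\begin{theorem}
For every menu, $\phi ^{E}$ is safe, conservative, fair within groups and strategy-proof for the minority. Every minority student weakly prefers the outcome of any safe mechanism to that of $\phi ^{E}$. The total number of empty seats at schools that some student prefers to her assignment is at most the number of rescued students.
\end{theorem}

Appendix A.2 contains the proof. By Theorem 1, $\phi ^{E}$ changes a minority student's DA assignment only if every safe mechanism must change it, and then by as little as possible.

In Example 1, $\phi ^{E}(P,A)$ gives $s_{1}$ to $i_{1}$, $s_{2}$ to $i_{2}$ and $s_{4}$ to $i_{4}$. It leaves $s_{3}$ empty although $i_{3}$ wants it. The next mechanism removes such waste.

The \textbf{ratchet mechanism} $\phi ^{R}$ is defined by recursion from weaker to stronger policies. Given $(P,A)$, let $f^{A}$ be the join of the restrictions to $I^{m}$ of $DA(P,A)$ and of $\phi ^{R}(P,B)$ for all $B<A$. Set
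\begin{equation*}
\phi ^{R}(P,A)=G(P,A,f^{A}).
\end{equation*}

\begin{theorem}
For every menu, $\phi ^{R}$ is safe, conservative and minority stable. If a majority student has a claim to $s$ at $\phi ^{R}(P,A)$, then every minority student at $s$ is also assigned to $s$ by $DA(P,A)$ or by $\phi ^{R}(P,B)$ for some $B<A$. Among the minority stable matchings that have this property and give every minority student at least $f^{A}$, $\phi ^{R}(P,A)$ is the best for every student.
\end{theorem}

\textbf{Proof.} We use induction on $A$. By Lemma 3(i), each $\phi ^{R}(P,B)$ with $B<A$ restricts to a guarantee. Hence $f^{A}$ is a guarantee by Lemma 2, and $\phi ^{R}(P,A)$ is well defined. Lemma 3(i) gives minority stability and safety.

For a matching that gives every minority student at least $f^{A}$, the property in the theorem is the same as Lemma 3(ii) with $\nu =f^{A}$. The last two statements therefore follow from Lemma 3(ii) and (iii).

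Finally, suppose that DA does not backfire up to $A$. By induction, $\phi ^{R}(P,B)=DA(P,B)$ for all $B<A$. Then $f^{A}$ is the restriction of $DA(P,A)$, and Lemma 3(v) applies. \textbf{Q.E.D.}\medskip

Thus every priority violation has a specific justification: given the outcomes under weaker policies, moving the protected student to a worse school would violate safety. In Example 1, $\phi ^{R}(P,A)$ gives $s_{n}$ to $i_{n}$ for $n=1,\ldots ,4$. The only claim is that of $j$ to $s_{2}$, the school that $i_{2}$ attends under the original policy.

\subsection{A Single Examination}

There is a \textbf{single examination} if some linear order $\succ$ on $I$ induces every school's rankings within groups, and every $C_{s}^{O}$ chooses the best applicants according to $\succ$. We consider two kinds of menus.

A menu is \textbf{uniform} if, under each policy, all schools choose by one common linear order that agrees with $\succ$ within groups. A menu is \textbf{gradual} if, for every $A$, all sets $X_{s}\subseteq I$ and all integers $k_{s}$ with $k_{s}^{O}(X_{s})\leq k_{s}\leq k_{s}^{A}(X_{s})$, there is $B\leq A$ such that $k_{s}^{B}(X_{s})=k_{s}$ for all $s$. A common bonus gives a uniform menu. School-specific priority adjustments and school-specific reserves give gradual menus.

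Label the minority students so that $i_{1}\succ i_{2}\succ \cdots$. We define their assignments one student at a time, under all policies together. Suppose that $\nu ^{B}(i_{h})$ has been defined for all $h<n$ and all $B$. Let $P^{n,B}$ be the profile obtained from $P$ by cutting the list of each $i_{h}$ with $h<n$ at $\nu ^{B}(i_{h})$, and emptying the list of each $i_{h}$ with $h>n$. For every $A$, let
\begin{equation}
\nu ^{A}(i_{n})=\text{the best for }i_{n}\text{ of }\ DA_{i_{n}}(P^{n,B},B),\quad B\leq A.  \label{seq}
\end{equation}
The \textbf{sequential mechanism} is $\phi ^{S}(P,A)=G(P,A,\nu ^{A})$.

\begin{theorem}
Suppose that there is a single examination and that the menu is uniform or gradual. Then $\phi ^{S}$ is well defined, safe, conservative, minority stable and group strategy-proof for the minority.
\end{theorem}

Appendix A.3 contains the proof. The incentive property holds because no minority student is affected by the minority students ranked below her. The difficulty is to show that ignoring those students is conservative. The key step is that whatever a student gains from their absence, she can also obtain from DA under some weaker policy.

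\subsection{A Polynomial-Time Mechanism}

The three mechanisms above run in time polynomial in the size of the market and the number of policies. When each school chooses its own reserve, however, the number of policies is exponential. We now give a mechanism that needs only two runs of DA.

A \textbf{size bound} is a family of integers $0\leq e_{s}(A)\leq q_{s}$ that are nondecreasing in $A$, vanish at $O$, and satisfy
\begin{equation*}
k_{s}^{A}(X)\leq k_{s}^{O}(X)+e_{s}(A)\quad \text{for all }X.
\end{equation*}
For reserves, $e_{s}(A)$ can be the number of seats reserved at $s$. Let $\hat{C}_{s}^{A}(X)$ consist of the best
\begin{equation*}
\min \{k_{s}^{O}(X)+e_{s}(A),\ q_{s}\}
\end{equation*}
minority students in $X$ and the best
\begin{equation*}
\max \{q_{s}-k_{s}^{O}(X),\ e_{s}(A)\}
\end{equation*}
majority students in $X$, taking all applicants of a group if it has fewer. The two numbers sum to $q_{s}+e_{s}(A)$.

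The \textbf{extra-seat mechanism} runs DA with the rules $\hat{C}^{A}$, lets $\hat{\nu}$ be the restriction of the outcome to $I^{m}$, and sets $\phi ^{X}(P,A)=G(P,A,\hat{\nu})$. The extra seats are used only in the first run.

A set $T\subseteq S$ is a \textbf{top tier} if every student prefers each school in $T$ to each school outside it. The set $S$ is always a top tier.

\begin{theorem}
For every menu and every size bound, $\phi ^{X}$ is safe, minority stable and group strategy-proof for the minority, and $\phi ^{X}(P,O)=DA(P,O)$. For every top tier $T$, it assigns to $T$ at most $\sum_{s\in T}e_{s}(A)$ more minority students than $DA(P,O)$ does.
\end{theorem}

Appendix A.4 contains the proof. This mechanism is not conservative, since it may help minority students even when the policy does not bind under DA. The last statement of Theorem 4 limits this excess to the size of the policy.

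\subsection{Limits}

In the next theorem every school has one seat, and the menu consists of all sets of schools whose seats are reserved, ordered by inclusion. Reserving a single seat moves all minority students to the top of its priority order, so these policies are also priority adjustments. Following Kitahara and Okumura (2026), an individually rational and non-wasteful matching is \textbf{weakly stable} if no student has justified envy toward another under both the original and the adjusted order.

\begin{theorem}
The following statements hold.

\begin{description}
\item[(i)] In some market, no fully responsive and conservative mechanism is weakly stable.

\item[(ii)] In some market, every fully responsive and conservative mechanism can be manipulated by a majority student.

\item[(iii)] For every $n\geq 1$, there are a market, a profile $P$ and a policy $A$ reserving $n$ seats such that $DA(P,B)=DA(P,O)$ for all $B\leq A$, and yet every safe and non-wasteful mechanism that is strategy-proof for the minority admits $n$ more minority students at $(P,A)$ than DA does. In particular, no such mechanism is conservative.

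\item[(iv)] Unless $\mathrm{P}=\mathrm{NP}$, no fully responsive and conservative mechanism can be computed in polynomial time.
\end{description}

Statements (i), (ii) and (iv) hold even with a single examination.
\end{theorem}

Appendix A.5 contains the proof. Statement (i) shows that full responsiveness cannot be reached by refining the approach based on weak stability. Statement (iii) shows that the bound in Theorem 4 cannot be lowered, even at profiles where the policy has no effect under DA.

Theorems 1, 2, 4 and 5 give the following classification.

\begin{corollary}
Suppose that $\mathrm{P}\neq \mathrm{NP}$ and that the menu consists of all school-specific reserves. Consider four properties: (a) conservativeness, (b) minority stability, (c) strategy-proofness for the minority, and (d) computability in polynomial time. A set of these properties can be satisfied by a safe mechanism in all markets if and only if it is contained in $\{a,b\}$, $\{a,c\}$ or $\{b,c,d\}$.
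\end{corollary}

\section{Applications}

\subsection{Priority-based Affirmative Action}

Let $\succ ^{O}$ be a profile of linear orders on $I$. An \textbf{adjustment} is a profile $\succ ^{A}$ obtained from $\succ ^{O}$ by moving minority students above majority students, without changing the order within either group. Each school chooses its best applicants according to $\succ _{s}^{A}$.

Let $B\leq A$ if, whenever a minority student is above a majority student under $\succ _{s}^{B}$, she is also above that student under $\succ _{s}^{A}$. On this domain, this is the relation of stronger improvement in Kitahara and Okumura (2026). Condition (\ref{loc}) holds because the set of students above a minority student shrinks as the policy becomes stronger.

The menu of all adjustments is gradual. Indeed, at each school one can pass from $\succ _{s}^{O}$ to $\succ _{s}^{A}$ by swaps of adjacent students, each of which raises $k_{s}(X)$ by at most one. A size bound is the largest $d\leq q_{s}$ such that some $d$ minority students all overtake the same $d$ majority students at $s$.

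\begin{proposition}
Let the menu consist of all adjustments. Then $\phi ^{E}(P,A)$ gives every minority student her best assignment among all matchings that are weakly stable under $(\succ ^{O},\succ ^{A})$.
\end{proposition}

\textbf{Proof.} The profiles $\succ ^{B}$ with $B\leq A$ are exactly the linear order extensions of $\succ ^{O}\cap \succ ^{A}$. Hence every $DA(P,B)$ with $B\leq A$ is weakly stable.

Conversely, let $\mu$ be weakly stable. For each $s$, let $U_{s}$ consist of $\mu (s)$ and all students whom both orders rank above some member of $\mu (s)$. No student in $U_{s}$ prefers $s$ to her assignment. Rank $U_{s}$ above $I\setminus U_{s}$, and order each part by $\succ _{s}^{O}$. This gives an extension $\succ ^{B}$ under which $\mu$ is stable. By Remark 1, every student weakly prefers $DA(P,B)$ to $\mu$. \textbf{Q.E.D.}\medskip

Next, suppose that students take one examination and that all minority students receive the same bonus $b\geq 0$ at all schools, with ties broken by the original order. As $b$ rises, the common order changes at most $|I^{m}||I^{M}|$ times. The menu is therefore uniform and of polynomial size, and Theorem 3 gives the following result.

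\begin{corollary}
With a single examination and a uniform bonus, there is a polynomial-time mechanism that is safe, conservative, minority stable and group strategy-proof for the minority. In particular, each minority student's assignment weakly improves as the bonus rises.
\end{corollary}

If scores differ across schools, a uniform bonus generates at most $|S||I^{m}||I^{M}|+1$ policies, so $\phi ^{E}$ and $\phi ^{R}$ still run in polynomial time.

\subsection{Reserve-based Affirmative Action}

Let a policy be a vector $r$ with $0\leq r_{s}\leq q_{s}$, ordered componentwise. School $s$ fills its seats one at a time. An open seat takes the best remaining applicant under $\succ _{s}^{O}$. Each of the $r_{s}$ reserved seats takes the best remaining minority applicant, or the best remaining majority applicant if there is none.

These are slot-specific rules (Kominers and S\"{o}nmez 2016), and they satisfy (C1) and (C3). They satisfy (C2) because, by induction on the seats, the applicants remaining from a larger pool include those remaining from a smaller one.

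Let $\kappa (X,c)$ be the number of minority students among the $c$ best members of $X$ under $\succ _{s}^{O}$. If the reserved seats are filled first, as in Hafalir et al. (2013), then
\begin{equation*}
k_{s}^{r}(X)=\max \big\{\kappa (X,q_{s}),\ \min \{r_{s},|X\cap I^{m}|\}\big\}.
\end{equation*}
If they are filled last (see Dur et al. (2018) on this distinction), then
\begin{equation*}
k_{s}^{r}(X)=\min \big\{|X\cap I^{m}|,\ \kappa (X,q_{s}-r_{s})+r_{s}\big\}.
\end{equation*}
In both cases, raising $r_{s}$ by one raises $k_{s}^{r}(X)$ by zero or one. Hence (\ref{loc}) holds, the menu is gradual, and $e_{s}(r)=r_{s}$ is a size bound. Theorems 1, 2 and 4 therefore apply to reserves, and so does Theorem 3 when there is a single examination.

\section{Concluding Remarks}

Our results rest on one protected group whose internal ranking does not depend on the policy. Kitahara and Okumura (2026) also allow individual bonuses that reorder minority students, and our theorems do not cover that case. If one minority student overtakes another for the only seat that either wants, no mechanism can both carry out the adjustment and protect them both.

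The protection is paid for by majority students, who may fare worse than under DA and may gain by misreporting. Theorem 5 shows that neither the priority violations nor the manipulability can be avoided under hard capacities. If capacities are flexible, one can instead give minority students $\nu ^{\ast }$ and leave majority students their assignments under $DA(P,A)$. This rule is fully responsive and strategy-proof for all students, and its total excess over capacity is at most the number of rescued students.

Two questions remain open. One is how many students need to be rescued in actual markets. The other is which priority structures, beyond a single examination, admit a mechanism with all the properties in Theorem 3.

\section*{References}

\begin{description}
\item Ayg\"{u}n, O., S\"{o}nmez, T. 2013. Matching with contracts: Comment. American Economic Review 103(5), 2050--2051.

\item Baswana, S., Chakrabarti, P.P., Chandran, S., Kanoria, Y., Patange, U. 2019. Centralized admissions for engineering colleges in India. INFORMS Journal on Applied Analytics 49(5), 338--354.

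\item Chambers, C.P., Yenmez, M.B. 2017. Choice and matching. American Economic Journal: Microeconomics 9(3), 126--147.

\item Chaudhury, M., P\'{a}pai, S. 2024. Affirmative action policies in school choice: Immediate versus deferred acceptance. Working paper.

\item Do\u{g}an, B. 2016. Responsive affirmative action in school choice. Journal of Economic Theory 165, 69--105.

\item Dur, U., Kominers, S.D., Pathak, P.A., S\"{o}nmez, T. 2018. Reserve design: Unintended consequences and the demise of Boston's walk zones. Journal of Political Economy 126(6), 2457--2479.

\item Dur, U., Xie, Y. 2023. Responsiveness to priority-based affirmative action policy in school choice. Journal of Public Economic Theory 25(2), 229--244.

\item Feigenbaum, I., Kanoria, Y., Lo, I., Sethuraman, J. 2020. Dynamic matching in school choice: Efficient seat reassignment after late cancellations. Management Science 66(11), 5341--5361.

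\item Gale, D., Shapley, L.S. 1962. College admissions and the stability of marriage. American Mathematical Monthly 69(1), 9--15.

\item Guillen, P., Kesten, O. 2012. Matching markets with mixed ownership: The case for a real-life assignment mechanism. International Economic Review 53(3), 1027--1046.

\item Hafalir, I.E., Yenmez, M.B., Yildirim, M.A. 2013. Effective affirmative action in school choice. Theoretical Economics 8(2), 325--363.

\item Hatfield, J.W., Kojima, F. 2009. Group incentive compatibility for matching with contracts. Games and Economic Behavior 67(2), 745--749.

\item Hatfield, J.W., Milgrom, P.R. 2005. Matching with contracts. American Economic Review 95(4), 913--935.

\item Jiao, Z., Shen, Z. 2021. School choice with priority-based affirmative action: A responsive solution. Journal of Mathematical Economics 92, 1--9.

\item Jiao, Z., Shen, Z., Tian, G. 2022. When is the deferred acceptance mechanism responsive to priority-based affirmative action? Social Choice and Welfare 58, 257--282.

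\item Kamada, Y., Kojima, F. 2024. Fair matching under constraints: Theory and applications. Review of Economic Studies 91(2), 1162--1199.

\item Kesten, O. 2010. School choice with consent. Quarterly Journal of Economics 125(3), 1297--1348.

\item Kitahara, M., Okumura, Y. 2026. School choice problems with priority adjustments. arXiv:2609.12558.

\item Kojima, F. 2012. School choice: Impossibilities for affirmative action. Games and Economic Behavior 75(2), 685--693.

\item Kominers, S.D., S\"{o}nmez, T. 2016. Matching with slot-specific priorities: Theory. Theoretical Economics 11(2), 683--710.

\item P\'{a}pai, S. 2023. Axioms and mechanisms for responsive affirmative action. Lecture notes, University of Tokyo Market Design Center.

\item Pereyra, J.S. 2013. A dynamic school choice model. Games and Economic Behavior 80, 100--114.

\item Wu, Q., Roth, A.E. 2018. The lattice of envy-free matchings. Games and Economic Behavior 109, 201--211.
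\end{description}

\newpage

\section*{Appendix}

\subsection*{A.1 Proof of Lemma 3}

With the cut lists, all applicants to $s$ belong to
\begin{equation*}
V_{s}=I^{M}\cup \{i\in I^{m}\mid sR_{i}\nu (i)\}.
\end{equation*}
Since $\nu$ is fair, the members of $\nu (s)$ are ranked above all other minority students in $V_{s}$. Hence, for $z\in X\subseteq V_{s}$, we have the following two facts.

\begin{description}
\item[(F1)] If $z\in I^{m}$, then $z\in \tilde{C}_{s}(X)$ if and only if $z\in C_{s}^{A}(X)$ or $z\in \nu (s)$.

\item[(F2)] If $z\in I^{M}$, then $z\in \tilde{C}_{s}(X)$ if and only if $z\in C_{s}^{A}(X)$ and $z$ is among the best $q_{s}-|X\cap \nu (s)|$ majority students in $X$.
\end{description}

Both conditions are inherited by subsets of $X$ that contain $z$, so $\tilde{C}_{s}$ satisfies (C2). It satisfies (C3) by definition. It satisfies (C1) because it is obtained from $C_{s}^{A}$ by replacing some majority students with equally many minority students. Thus $\tilde{C}_{s}$ is an admission rule on $V_{s}$. By Remark 1, $\mu$ is the student-optimal stable matching for $\tilde{C}$ and the cut lists.

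(i) By (F1), no student is rejected by her guaranteed school, so $\mu (i)R_{i}\nu (i)$ for all $i\in I^{m}$. Hence every school that a student prefers to her assignment is on her cut list. Stability under $\tilde{C}$ now implies that $\mu$ is individually rational, non-wasteful and fair within groups. By (F1), a minority student's claim under $C^{A}$ would also be a claim under $\tilde{C}$, so there is none.

(ii) Let $j\in I^{M}$ have a claim to $s$ under $C^{A}$, and let $X=\mu (s)\cup \{j\}$. Then $j\in C_{s}^{A}(X)$, while $\tilde{C}_{s}(X)=\mu (s)$. The two rules differ on $X$, so $|X\cap \nu (s)|>k_{s}^{A}(X)$. The minority students in $\tilde{C}_{s}(X)$ are therefore exactly those in $X\cap \nu (s)$.

(iii) Let $\mu ^{\prime }$ have properties (i) and (ii). It is individually rational for the cut lists, and it suffices to show that it is stable under $\tilde{C}$. Suppose $sP_{z}\mu ^{\prime }(z)$, and let $X=\mu ^{\prime }(s)\cup \{z\}$. Then $X\subseteq V_{s}$, $|X|=q_{s}+1$ and $z\notin \nu (s)$.

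If $z\notin C_{s}^{A}(X)$, then $z\notin \tilde{C}_{s}(X)$ by (F1) and (F2). Otherwise $z$ is a majority student with a claim. By property (ii), all minority students in $X$ belong to $\nu (s)$, so $\tilde{C}_{s}$ rejects the lowest-ranked majority student in $X$. By fairness within groups, this student is $z$.

(iv) Call the run of DA with the cut lists and $C^{A}$ the plain run. We show by induction on its steps that all its applications are also made in the run defining $\mu$, and that so are all its rejections, except those of students by their own guaranteed schools.

A student rejected by her guaranteed school applies nowhere else, so the statement on applications follows from the statement on earlier rejections. Suppose that $s$ rejects $z\notin \nu (s)$ in the plain run when its applicants so far are $X$. Then $z\notin C_{s}^{A}(X)$, so $z\notin \tilde{C}_{s}(X)$ by (F1) and (F2). By substitutability, $s$ also rejects $z$ in the run defining $\mu$. This completes the induction.

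Since $\nu$ is closed, each $i\in I^{m}$ is thus rejected by every school that she prefers to $\nu (i)$. With (i), this gives $\mu (i)=\nu (i)$.

(v) In the run for $(P,A)$, no minority student is rejected by her guaranteed school. Hence the cuts are never reached, and $X\cap \nu (s)\subseteq C_{s}^{A}(X)$ for the set $X$ of applicants to $s$ up to any step. Then $\tilde{C}_{s}(X)=C_{s}^{A}(X)$ at every step, and the two runs coincide. \textbf{Q.E.D.}

\subsection*{A.2 Proof of Theorem 1}

By Lemma 2, $\nu ^{\ast }$ is a guarantee, so $\phi ^{E}$ is well defined and fair within the minority. It is fair within the majority because a student ranked above an eligible student is also eligible. Safety is immediate from the definition of $\nu ^{\ast }$. If $\phi$ is any safe mechanism, then for all $i\in I^{m}$ and $B\leq A$,
\begin{equation*}
\phi _{i}(P,A)\ R_{i}\ \phi _{i}(P,B)\ R_{i}\ DA_{i}(P,B).
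\end{equation*}
Hence $\phi _{i}(P,A)R_{i}\nu ^{\ast }(i)$.

Next, let $P^{\prime }$ differ from $P$ only in the report of $i\in I^{m}$. Then $\phi _{i}^{E}(P^{\prime },A)=DA_{i}(P^{\prime },B)$ for some $B\leq A$. By Remark 1,
\begin{equation*}
\phi _{i}^{E}(P,A)\ R_{i}\ DA_{i}(P,B)\ R_{i}\ DA_{i}(P^{\prime },B).
\end{equation*}
Thus $\phi ^{E}$ is strategy-proof for the minority.

Let $\delta =DA(P,A)$. A majority student $j$ is ineligible for every school that she prefers to $\delta (j)$. If $\delta (j)$ is a school, she is eligible for it by (C3). So in the second run she applies first to $\delta (j)$, or nowhere if $\delta (j)=\emptyset$. If DA does not backfire up to $A$, then nobody is rescued and all these applications are accepted. Thus $\phi ^{E}$ is conservative.

Finally, suppose that $s$ has an empty seat and that some student prefers $s$ to her assignment. Then $s$ rejects no eligible student in the second run. If $s$ had also rejected nobody in the run for $(P,A)$, then no minority student would prefer it to her assignment. Nor would any majority student, since all of them would be eligible. Hence $s$ rejected someone in that run, and $|\delta (s)|=q_{s}$.

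All majority students in $\delta (s)$ remain at $s$. So the number of empty seats at $s$ is at most the number of minority students in $\delta (s)\setminus \nu ^{\ast }(s)$, all of whom are rescued. Summing over schools gives the bound. \textbf{Q.E.D.}

\subsection*{A.3 Proof of Theorem 3}

By (\ref{seq}), $\nu ^{A}$ is individually rational, and $\nu ^{A}(i)R_{i}\nu ^{B}(i)$ whenever $B\leq A$.

\textbf{Step 1: closedness.} Fix $h$ and $B$. Let $Q$ be obtained from $P^{h,B}$ by also cutting the list of $i_{h}$ at $\nu ^{B}(i_{h})$. By (\ref{seq}), $i_{h}$ obtains nothing better than $\nu ^{B}(i_{h})$ in $DA(P^{h,B},B)$. Since DA is strategy-proof, the same is true in $DA(Q,B)$. So in the run for $(Q,B)$ she is rejected by every school that she prefers to $\nu ^{B}(i_{h})$.

By Lemma 1, these rejections also occur in the run for $(P^{n,B},B)$ for every $n>h$. They also occur in the run under $B$ in which all minority lists are cut at $\nu ^{B}$. The latter is the condition for $\nu ^{B}$ to be closed under $B$.

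\textbf{Step 2: $\nu ^{A}$ is a guarantee.} Suppose that $\nu ^{A}(i_{n})$ is a school $s$, and choose $B\leq A$ with $DA_{i_{n}}(P^{n,B},B)=s$. Take $h<n$ with $sR_{i_{h}}\nu ^{A}(i_{h})$. Then $sR_{i_{h}}\nu ^{B}(i_{h})$, so by Step 1, $i_{h}$ applies to $s$ in the run for $(P^{n,B},B)$. She is never rejected by $s$, by (C3) and because $i_{n}$ is not.

By Step 1 again, it follows that $s=\nu ^{B}(i_{h})$, and hence $\nu ^{A}(i_{h})=s$. Thus $\nu ^{A}$ is fair. Taking $i_{n}$ to be the lowest-ranked member of $\nu ^{A}(s)$, we also see that all of $\nu ^{A}(s)$ is held by $s$ at the end of one run. So $|\nu ^{A}(s)|\leq q_{s}$.

By Lemma 3(i) and (iv), $\phi ^{S}$ is therefore well defined and minority stable, and $\phi ^{S}(P,A)$ agrees with $\nu ^{A}$ on $I^{m}$.

\textbf{Step 3: safety and incentives.} Full responsiveness follows from (\ref{seq}). By Lemma 1, $i_{n}$ weakly prefers $DA(P^{n,A},A)$ to $DA(P,A)$. Hence $\phi ^{S}$ is safe.

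Suppose that a set of minority students misreports, and let $i_{n}$ be its highest-ranked member. The lists of the other students in $P^{n,B}$ do not depend on the reports of $i_{n},i_{n+1},\ldots$. Since DA is strategy-proof, the misreport improves none of the assignments on the right of (\ref{seq}). Hence $i_{n}$ does not gain.

\textbf{Step 4: conservativeness.} Let $P^{n}$ be obtained from $P$ by emptying the lists of $i_{n+1},i_{n+2},\ldots$.

\begin{claim}
For every $n$ and $B$, there is $B^{\prime }\leq B$ such that $DA_{i_{n}}(P,B^{\prime })\ R_{i_{n}}\ DA_{i_{n}}(P^{n},B)$.
\end{claim}

\textbf{Proof.} If the menu is uniform, then DA is a serial dictatorship, in which $i_{n}$ is unaffected by students ranked below her. So we can take $B^{\prime }=B$.

Suppose that the menu is gradual. We first note that
\begin{equation}
\text{if }i\in (Z\cap I^{m})\setminus C_{s}^{B}(Z)\text{, then }z\succ i\text{ for all }z\in C_{s}^{B}(Z).  \label{above}
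\end{equation}
Indeed, by (\ref{con}), $C_{s}^{B}$ rejects $i$ from $C_{s}^{B}(Z)\cup \{i\}$. By (\ref{loc}), so does $C_{s}^{O}$, and hence $i$ is the lowest member of that set under $\succ$.

Let $\mu =DA(P^{n},B)$ and $H=\{z\in I\mid z\succ i_{n}\text{ or }z=i_{n}\}$. Define a matching $\mu ^{\prime }$ as follows. Students in $H$ keep their assignments under $\mu$. The other students, in the order $\succ$ and using their preferences in $P$, each take their best option among $\emptyset$ and the remaining seats. Let $X_{s}=D_{s}(\mu ^{\prime })$, computed with $P$.

We show that, for every $s$, the set $\mu ^{\prime }(s)$ has $\min \{|X_{s}|,q_{s}\}$ members, consists of the best members of $X_{s}$ in each group, and satisfies
\begin{equation}
k_{s}^{O}(X_{s})\leq |\mu ^{\prime }(s)\cap I^{m}|\leq k_{s}^{B}(X_{s}).  \label{between}
\end{equation}
If no student in $H$ prefers $s$ to her assignment, then $\mu ^{\prime }(s)=C_{s}^{O}(X_{s})$ by construction, and all three properties hold.

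Suppose instead that some $z\in H$ prefers $s$ to her assignment, so that $s$ is full at $\mu$. Then $\mu (s)\subseteq H$. If $z$ is a minority student, this follows from (\ref{above}). If $z$ is a majority student, it follows from (C3), because all minority students with nonempty lists in $P^{n}$ belong to $H$. Hence $\mu ^{\prime }(s)=\mu (s)$.

Let $Y=X_{s}\cap H$. By the stability of $\mu$ and (\ref{con}), $C_{s}^{B}(Y)=\mu (s)$. All students in $X_{s}\setminus Y$ are below all students in $Y$ under $\succ$, so the first two properties hold. Since $|Y|>q_{s}$,
\begin{equation*}
k_{s}^{O}(X_{s})=k_{s}^{O}(Y)\leq k_{s}^{B}(Y)=|\mu (s)\cap I^{m}|.
\end{equation*}
Now suppose that some minority student $i\in \mu (s)$ is not in $C_{s}^{B}(X_{s})$. Then (\ref{above}) gives $C_{s}^{B}(X_{s})\subseteq Y$. By (\ref{con}), $C_{s}^{B}(X_{s})=C_{s}^{B}(Y)=\mu (s)$, which contains $i$. This contradiction proves (\ref{between}).

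Since the menu is gradual, there is $B^{\prime }\leq B$ with $k_{s}^{B^{\prime }}(X_{s})=|\mu ^{\prime }(s)\cap I^{m}|$ for all $s$. By (C1) and (C3), $C_{s}^{B^{\prime }}(X_{s})=\mu ^{\prime }(s)$ for all $s$. Thus $\mu ^{\prime }$ is stable for $(P,B^{\prime })$. By Remark 1, $i_{n}$ weakly prefers $DA_{i_{n}}(P,B^{\prime })$ to $\mu ^{\prime }(i_{n})=\mu (i_{n})$. \textbf{Q.E.D.}\medskip

Now suppose that DA does not backfire up to $A$ at $P$. We show by induction on $n$ that $\nu ^{B}(i_{n})=DA_{i_{n}}(P,B)$ for all $B\leq A$.

By Lemma 1 and the induction hypothesis, each $i_{h}$ with $h<n$ obtains at least $\nu ^{B}(i_{h})$ in $DA(P^{n},B)$. The cuts are therefore never reached, and $DA(P^{n,B},B)=DA(P^{n},B)$. Take $B^{\prime }$ as in Claim 1. The absence of backfiring, Claim 1 and Lemma 1 give, in turn,
\begin{equation*}
DA_{i_{n}}(P,B)\ R_{i_{n}}\ DA_{i_{n}}(P,B^{\prime })\ R_{i_{n}}\ DA_{i_{n}}(P^{n},B)\ R_{i_{n}}\ DA_{i_{n}}(P,B).
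\end{equation*}
So $DA_{i_{n}}(P^{n,B},B)=DA_{i_{n}}(P,B)$ for all $B\leq A$. These assignments weakly improve with $B$, so (\ref{seq}) completes the induction. By Lemma 3(v), $\phi ^{S}(P,A)=DA(P,A)$. \textbf{Q.E.D.}

\subsection*{A.4 Proof of Theorem 4}

Call the two numbers in the definition of $\hat{C}_{s}^{A}$ the allowances of the two groups. They are nondecreasing in $e_{s}(A)$. They are also at least $k_{s}^{A}(X)$ and $q_{s}-k_{s}^{O}(X)$, respectively. Hence
\begin{equation}
\hat{C}_{s}^{O}=C_{s}^{O},\qquad C_{s}^{A}(X)\subseteq \hat{C}_{s}^{A}(X),\qquad \hat{C}_{s}^{B}(X)\subseteq \hat{C}_{s}^{A}(X)\ \text{ for }B\leq A.  \label{nest}
\end{equation}

We first show that $\hat{C}_{s}^{A}$ is substitutable and size monotone. Add a student $z$ to a set $X$. It suffices to show that no rejected student becomes chosen and that the number chosen does not fall. Both are clear if the allowances do not change.

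If they change, then $k_{s}^{O}$ changes. By (C1) and (C2), this means that $z\in C_{s}^{O}(X\cup \{z\})$ and that one unit of allowance moves to the group of $z$. By (\ref{nest}), $z$ is chosen by $\hat{C}_{s}^{A}$. The chosen members of her group are therefore the previous ones together with $z$. The other group gains no chosen member and loses at most one. This proves both properties, so Remark 1 and Lemma 1 apply to $\hat{C}^{A}$.

Let $\hat{\mu}$ be the outcome of DA with $\hat{C}^{A}$. Its restriction $\hat{\nu}$ is a guarantee, because each school chooses its best minority applicants and at most $q_{s}$ of them. Cutting the lists at $\hat{\nu}$ does not change this run. By (\ref{nest}) and Lemma 1, all its rejections also occur when $C^{A}$ is used with the cut lists. Thus $\hat{\nu}$ is closed under $A$. By Lemma 3(i) and (iv), $\phi ^{X}(P,A)$ is minority stable and agrees with $\hat{\mu}$ on $I^{m}$.

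Group strategy-proofness for the minority now follows from Remark 1. Safety follows from (\ref{nest}) and Lemma 1. The equality $\phi ^{X}(P,O)=DA(P,O)$ follows from (\ref{nest}) and Lemma 3(v).

Finally, let $\delta =DA(P,O)$. By (\ref{nest}) and Lemma 1, every student weakly prefers $\hat{\mu}$ to $\delta$. If $s$ is not full at $\delta$, then nobody prefers $s$ to her assignment under $\delta$, so $\hat{\mu}(s)\subseteq \delta (s)$. If $s$ is full at $\delta$, then $|\hat{\mu}(s)|\leq |\delta (s)|+e_{s}(A)$. Every student whom $\delta$ assigns to a top tier $T$ is also assigned to $T$ by $\hat{\mu}$. Hence at most $\sum_{s\in T}e_{s}(A)$ students enter $T$. \textbf{Q.E.D.}

\subsection*{A.5 Proof of Theorem 5}

We identify a policy with its set of reserved schools. The letters $i$ and $j$ denote minority and majority students, respectively.

(i) Let the examination order be $j_{1},j_{2},i_{1},i_{2},i_{3}$, and let the lists be
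\begin{equation*}
j_{1}:s_{1},s_{3};\qquad j_{2}:s_{2},s_{3},s_{4};\qquad i_{1}:s_{1};\qquad i_{2}:s_{2};\qquad i_{3}:s_{4}.
\end{equation*}
Under the original policy, $i_{3}$ is the only minority student whom DA admits. Under $\{s_{1}\}$ it admits $i_{1}$ and $i_{3}$, and under $\{s_{2}\}$ it admits $i_{2}$ and $i_{3}$. DA does not backfire up to either policy, so a conservative mechanism agrees with it at both.

By full responsiveness, all three minority students obtain their listed schools under $\{s_{1},s_{2}\}$. Only $s_{3}$ is left. If $j_{2}$ obtains it, then $j_{1}$ has justified envy toward $j_{2}$. Otherwise $j_{2}$ has justified envy toward $i_{3}$. The orders at $s_{3}$ and $s_{4}$ are not adjusted, so weak stability fails in both cases.

(ii) There are two schools. Let the examination order be $j,i_{1},i_{2}$, let $i_{n}$ list only $s_{n}$, and let $A=\{s_{1}\}$. If $j$ lists only $s_{1}$ or only $s_{2}$, then DA does not backfire up to $A$. So under $A$, a conservative mechanism leaves $j$ unmatched in the first case and gives her $s_{2}$ in the second.

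If $j$ lists $s_{1},s_{2}$, then $i_{2}$ obtains $s_{2}$ under the original policy, and hence also under $A$. So under $A$, $j$ obtains $s_{1}$ or nothing. If she obtains $s_{1}$, she gains by this report when her true list is $s_{1}$. If she obtains nothing, she gains by reporting only $s_{2}$ when her true list is $s_{1},s_{2}$.

(iii) Take the market of Example 1, but let the true list of $i_{3}$ be $s_{1},s_{3}$. Whether or not $s_{1}$ is reserved, DA proceeds as follows.

\begin{itemize}
\item School $s_{1}$ holds $i_{3}$ and rejects $j$ and $i_{1}$, who go to $s_{2}$ and $s_{3}$.
\item Student $j$ displaces $i_{2}$ from $s_{2}$, and $i_{2}$ displaces $i_{1}$ from $s_{3}$.
\item Student $i_{1}$ displaces $i_{4}$ from $s_{4}$, and $i_{4}$ displaces $i_{3}$ from $s_{1}$.
\item Student $i_{3}$ is rejected by $s_{3}$.
\end{itemize}

Thus DA admits $i_{1}$, $i_{2}$ and $i_{4}$, but not $i_{3}$. Now take $n$ disjoint copies of this market, in which students list only schools of their own copy. Let $P$ be the resulting profile, and let $A$ reserve all copies of $s_{1}$. Then $DA(P,B)=DA(P,O)$ for all $B\leq A$, and this matching admits $3n$ minority students.

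Let $\phi$ be safe, non-wasteful and strategy-proof for the minority. Suppose that, in one copy, $i_{3}$ reports only $s_{3}$. That copy is then Example 1. By safety, under $A$ the students $i_{1}$, $i_{2}$ and $i_{4}$ of that copy obtain their first choices $s_{1}$, $s_{2}$ and $s_{4}$. Apart from $i_{3}$, no other student finds that copy's $s_{3}$ acceptable. So individual rationality and non-wastefulness give $s_{3}$ to $i_{3}$.

By strategy-proofness, $i_{3}$ is also admitted at $\phi (P,A)$. This holds in every copy. The other minority students are admitted by safety, so $\phi (P,A)$ admits all $4n$ of them.

(iv) We reduce from the satisfiability problem for formulas in conjunctive normal form. Given a formula, create a school $t$, a school $w_{\lambda }$ for each literal $\lambda$, and schools $s_{\ell }$ and $u_{\ell }$ for each occurrence $\ell$ of a literal in a clause. Write $\lambda (\ell )$ for the literal of occurrence $\ell$. The students are as follows, with earlier rows ranked higher in the examination.
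\begin{equation*}
\begin{array}{ll}
\text{Student} & \text{List} \\ \hline
j_{\ell }\text{ for each occurrence }\ell & s_{\ell },\ w_{\lambda (\ell )} \\
i_{\ell }\text{ for each occurrence }\ell & s_{\ell },\ u_{\ell } \\
j_{c}\text{ for each clause }c & \text{all }u_{\ell }\text{ with }\ell \text{ in }c\text{, then }t \\
j_{v}\text{ for each variable }v & w_{v},\ w_{\lnot v},\ t \\
i^{\ast } & t
\end{array}
\end{equation*}
For a set $L$ of occurrences, let $A_{L}$ reserve the schools $s_{\ell }$ with $\ell \in L$. Let $A$ reserve all schools $s_{\ell }$. The policies $B\leq A$ are exactly the policies $A_{L}$.

Consider DA under $A_{L}$. If $\ell \in L$, then $i_{\ell }$ obtains $s_{\ell }$ and $j_{\ell }$ applies to $w_{\lambda (\ell )}$. If $\ell \notin L$, then $j_{\ell }$ obtains $s_{\ell }$ and $i_{\ell }$ obtains $u_{\ell }$. Hence $j_{c}$ applies to $t$ if and only if $L$ contains no occurrence in $c$. Also, $j_{v}$ applies to $t$ if and only if $L$ contains occurrences of both $v$ and $\lnot v$.

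Call $L$ a certificate if it meets every clause and contains no two opposite literals. Then $i^{\ast }$ obtains $t$ if and only if $L$ is a certificate, and a certificate exists if and only if the formula is satisfiable. The assignment of each $i_{\ell }$ weakly improves as $L$ grows.

Let $\phi$ be fully responsive and conservative. If the formula is unsatisfiable, then DA does not backfire up to $A$, so $\phi _{i^{\ast }}(P,A)=\emptyset$. If it is satisfiable, let $L$ be a certificate that is minimal under inclusion. Then DA does not backfire up to $A_{L}$, so $\phi _{i^{\ast }}(P,A_{L})=t$. By full responsiveness, $\phi _{i^{\ast }}(P,A)=t$. Computing $\phi (P,A)$ therefore decides satisfiability. \textbf{Q.E.D.}

\end{document}
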